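\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mcg}{\mathrm{Mod}_g}
\newcommand{\Tg}{\mathcal{T}_g}
\newcommand{\qut}{\mathcal{Q}^1\mathcal{T}_g}
\newcommand{\qum}{\mathcal{Q}^1\mathcal{M}_g}
\newcommand{\pmf}{\mathcal{PMF}_g}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title[Lattice points and the spectral gap]{Counting lattice points in Teichm\"uller space\\ at the rate of the spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\beta\in(0,1]$ be the mixing exponent given by the spectral gap of the $\mathrm{SL}(2,\RR)$ action on the moduli space of quadratic differentials. We count the points of a mapping class group orbit in a Teichm\"uller ball with any power saving below $\beta/2$, uniformly over all of Teichm\"uller space. For smoothed counts in balls and bisectors we obtain any power saving below $\beta$, and we prove that $\beta$ is the optimal exponent for bisectors.
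\end{abstract}

\maketitle

\section{Introduction}

For a lattice acting on hyperbolic space, the error made in counting orbit points in a large ball is governed by the Laplace spectrum of the quotient; see \cite{LP82}. Margulis \cite{Mar04} showed that, in negative curvature, mixing alone gives the main term. Athreya, Bufetov, Eskin, and Mirzakhani \cite{ABEM12} carried his method to the action of the mapping class group on Teichm\"uller space. Arana-Herrera \cite{Ara20} then proved a power saving error term, for base points in a compact set, and extended it to sectors and bisectors. To our knowledge his estimates have not been improved.

The saving in \cite{Ara20} is not specified. It is derived from the minimum of several exponents: the rate of mixing, a rate of large deviations, and rates of contraction obtained by compactness. Two smoothing steps then divide this minimum by $2h-1$ and by $2h+1$, where $h$ is the dimension of Teichm\"uller space. In this paper we show that only the rate of mixing matters and that no factor depending on the dimension need be lost. For smoothed bisector counts we determine the best exponent.

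\subsection*{Statements of the main theorems.} Let $g\geq2$ and $h:=6g-6$. Write $\Tg$ for Teichm\"uller space, $d$ for the Teichm\"uller metric, and $\mcg$ for the mapping class group. For $X,Y\in\Tg$ set
\[
N_R(X,Y):=\#\{\gamma\in\mcg : d(X,\gamma Y)\leq R\}.
\]
By \cite{ABEM12} and \cite[Theorem 5.10]{Du15}, $N_R(X,Y)\sim C_ge^{hR}$ with $C_g>0$ depending only on $g$.

Let $\qum$ be the moduli space of unit area quadratic differentials, with the Masur--Veech measure. Let $\sigma_g$ be the bottom of the spectrum of the foliated hyperbolic Laplacian on $\mathrm{SO}(2)$-invariant functions of mean zero. It is positive by \cite{AGY06,AR12}; see also \cite{AG13}. Put
\[
\beta=\beta_g:=1-\sqrt{1-4\min\{\sigma_g,1/4\}}\in(0,1].
\]
Thus $\beta=1$ exactly when no complementary series occurs in $L^2(\qum)$. As in \cite{EMR19}, put $G(X):=1+\prod_\alpha\mathrm{Ext}_\alpha(X)^{-1/2}$, the product running over the curves whose extremal length is below a fixed small constant. This function is bounded on compact sets.

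\begin{theorem}\label{t:sharp}
For every $\epsilon>0$, all $X,Y\in\Tg$, and every $R>0$,
\[
N_R(X,Y)=C_g\,e^{hR}+O_{g,\epsilon}\big(G(X)\,G(Y)\,e^{(h-\beta/2+\epsilon)R}\big).
\]
\end{theorem}

For comparison, the proof in \cite[\S\S3--4]{Ara20} gives a saving of at most $\beta/(4h^2-1)$. The factor $G(X)G(Y)$ is the natural one, since the number of mapping classes moving $X$ a bounded distance is comparable to $G(X)^2$ \cite[\S2]{EMR19}.

Theorem \ref{t:sharp} follows from an estimate for smoothed counts. Let $\mathcal W$ be the space of functions on $\qum$ spanned by the constants and the smooth functions with compact support in the principal stratum. Let $a_t$ be the Teichm\"uller geodesic flow and $S(X)$ the sphere of unit area differentials on $X$. Put $d_\gamma:=d(X,\gamma Y)$, and let $q_\gamma\in S(X)$ point towards $\gamma Y$ (any choice will do if $d_\gamma=0$). For $\varphi_1,\varphi_2\in\mathcal W$ consider the smoothed bisector count
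\[
N^*_R(X,Y,\varphi_1,\varphi_2):=\sum_{\gamma\in\mcg}\varphi_1(q_\gamma)\,\varphi_2(a_{d_\gamma}q_\gamma)\,(R-d_\gamma)_+ .
\]
For $\varphi_1=\varphi_2=1$ it equals $\int_0^RN_s(X,Y)\,ds$. Write $\langle\varphi\rangle_X$ for the average of $\varphi$ over $S(X)$ with respect to the probability measure induced by the Thurston measure; see \S2.

\begin{theorem}\label{t:smooth}
For every $\epsilon>0$, all $\varphi_1,\varphi_2\in\mathcal W$, all $X,Y\in\Tg$, and every $R>0$,
\begin{equation}\label{e:smooth}
N^*_R(X,Y,\varphi_1,\varphi_2)=\frac{C_g}{h}\,\langle\varphi_1\rangle_X\,\langle\varphi_2\rangle_Y\,e^{hR}+O_{g,\epsilon,\varphi_1,\varphi_2}\big(G(X)\,G(Y)\,e^{(h-\beta+\epsilon)R}\big).
\end{equation}
\end{theorem}

The exponent $\beta$ cannot be increased, even on compact sets.

\begin{theorem}\label{t:converse}
Let $\kappa>0$. Suppose that, for all $\varphi_1,\varphi_2\in\mathcal W$ and every compact $\mathcal K\subseteq\Tg$, formula \eqref{e:smooth} holds for $X,Y\in\mathcal K$ and $R>0$ with error term $O_{\mathcal K,\varphi_1,\varphi_2}(e^{(h-\kappa)R})$. Then $\kappa\leq\beta$.
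\end{theorem}

The proof of Theorem \ref{t:sharp} also applies with weights, and an unsmoothed estimate can be integrated in $R$. Hence the optimal saving for unsmoothed bisector counts lies in $[\beta/2,\beta]$. In particular it is at most $1$ in every genus, and square root cancellation, which would be a saving of $h/2$, is false for bisectors.

Three things are left open. We do not bound $\beta_g$ numerically. We do not close the factor $2$ for unsmoothed counts; the pointwise problem has a gap of the same kind in the hyperbolic plane, see \cite{CD26}. Finally, Theorem \ref{t:converse} uses the weights. Without them we can only say that no saving above $1$ is compatible with the factor $G(X)G(Y)$. Indeed, if $Y$ is fixed and $X$ has a single short curve, of extremal length $e^{-2D}$, then $G(X)\asymp e^D$ and $N_R(X,Y)=0$ for $R<D-O(1)$.

\subsection*{Main ideas of the proofs.} We do not average over small balls around $X$ and $Y$. Instead, in the spirit of \cite{Mar04}, we thicken $S(X)$ along stable leaves and $S(Y)$ along unstable leaves by a fixed amount, which costs nothing in $L^2$. Each $\gamma$ then acts in period coordinates by a matrix whose relative distance $m_\gamma$ from rank one is controlled by the Kontsevich--Zorich cocycle. The thickening changes the contribution of $\gamma$ by $O(m_\gamma^2)$.

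The main new point is that the spectral gap also controls $\sum_\gamma m_\gamma^2$. Because intersection numbers are locally bilinear, this sum is the leading term of the correlation of two functions of mean zero. The identity we use is modelled on the ladder relations between bands of resonances of hyperbolic manifolds \cite{DFG15}. For related links between resonances and cohomology see \cite{FGL19}, and for the use of spheres as Legendrian submanifolds in counting see \cite{DR}.

To handle the multiple zero locus, we let each sphere flow until it enters a large compact subset of the principal stratum. By Eskin, Mirzakhani, and Rafi \cite{EMR19}, waiting a time $T$ costs about $e^{-T}$, which is affordable because $\beta\leq1$. Theorem \ref{t:converse} rests on an exact form of the polar coordinate estimates \cite[Proposition 2.5]{ABEM12} and \cite[Theorem 3.7]{Ara20}.

\subsection*{Organization of the paper.} Background is collected in \S2. In \S3 we set up coordinates and apply mixing. The second moment bound is proved in \S4 and used in \S5 to count between two coordinate charts. Theorems \ref{t:sharp} and \ref{t:smooth} are proved in \S6, and Theorem \ref{t:converse} in \S7.

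\section{Preliminaries}

\subsection*{Outline of this section.} We state the results we quote and prove the form of exponential mixing that we need. The standard facts in the next two subsections are reviewed in \cite[\S2]{Ara20}. We write $A\preceq B$ for $A=O(B)$, and $A\asymp B$ when also $B\preceq A$.

\subsection*{Measured foliations.} A marked unit area differential $q\in\qut$ is determined by its measured foliations $\Re q$ and $\Im q$. They satisfy $i(\Re q,\Im q)=1$, and $a_t$ multiplies them by $e^t$ and $e^{-t}$. We call a flow orbit in $\qut$ a \emph{line}. It is determined by its forward endpoint $[\Re q]$ and its backward endpoint $[\Im q]$ in $\pmf$. The Masur--Veech measure $\mu$ is induced by the product $\nu\times\nu$ of Thurston measures.

Put $|\xi|_X:=\mathrm{Ext}_\xi(X)^{1/2}$. Then $|\Re q|_X=|\Im q|_X=1$ for $q\in S(X)$, and $i(\xi,\eta)\leq|\xi|_X|\eta|_X$ for all $\xi,\eta$ \cite{GM91}. Both $[\Re]$ and $[\Im]$ map $S(X)$ homeomorphically onto $\pmf$; let $q_X$ be the inverse of the first. Define a measure on $\pmf$ by
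\[
\nu_X(A):=\nu\{\xi:[\xi]\in A,\ |\xi|_X\leq1\}.
\]
Its mass $\Lambda_g$ does not depend on $X$. Let $\mathbf m$ be the pushforward of $\mu$ to $\Tg$, and write $d\mu=ds_X\,d\mathbf m(X)$. Both homeomorphisms carry $\nu_X$ to the same measure $\lambda\,ds_X$ on $S(X)$ \cite[Proposition 3.4]{Ara20}. Here $\lambda$ is the Hubbard--Masur function, which is smooth and positive on the principal stratum $\PP\subseteq\qut$, a set of full measure in each sphere. We set $\langle\varphi\rangle_X:=\Lambda_g^{-1}\int_{S(X)}\varphi\lambda\,ds_X$.

\subsection*{Period coordinates and the Hodge norm.} For $q\in\PP$, let $\omega$ be the square root of $q$ on the canonical double cover, and let $H$ be the anti-invariant real cohomology of this cover. It is a symplectic space of dimension $h$. The pair $(\Re\omega,\Im\omega)\in H\times H$ gives local coordinates in which the area is the cup product. Locally $\Re q$ depends only on $\Re\omega$ and $\Im q$ only on $\Im\omega$, and $\nu$ is the symplectic volume, up to a normalization that we fix accordingly.

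The Hodge norm is $\|v\|_q^2=v\cup\star_qv$. The tangent space to the space $Q(X)$ of differentials on $X$ is $\{(v,\star_qv):v\in H\}$. The classes $\Re\omega$ and $\Im\omega=\star_q\Re\omega$ are orthonormal. Their orthogonal complement $H_0$ is constant along the flow. By Forni \cite{Fo02}, in the form \cite[Theorem 6.1]{Ara20}, there is a continuous $E\colon\PP/\mcg\to[0,1)$ with $|\frac d{dt}\log\|v\|_{a_tq}|\leq E(a_tq)$ for $v\in H_0$. Consequently
\begin{equation}\label{e:hodge}
e^{-|t|}\|v\|_q\leq\|v\|_{a_tq}\leq e^{|t|}\|v\|_q\qquad(v\in H).
\end{equation}
For $t\geq0$ put $m(q,t):=e^{-t}\max_{v\in H_0\setminus\{0\}}\|v\|_q/\|v\|_{a_tq}$. The two norms define the same volume, so
\begin{equation}\label{e:m}
e^{-t}\leq m(q,t)\leq\exp\Big(-\int_0^t(1-E(a_sq))\,ds\Big).
\end{equation}
The strongly unstable space at $a_tq$ is $\{v:v\cup\Im\omega=0\}=H_0\oplus\RR\,\Im\omega$. The derivative of $a_{-t}$ contracts $\Im\omega$ by $e^{-2t}$, so its norm on this space is $m(q,t)$.

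\subsection*{Recurrence.} Call $K\subseteq\PP$ \emph{cocompact} if it is the preimage of a compact subset of $\PP/\mcg$.

\begin{theorem}[\cite{EMR19}]\label{t:emr}
There is $r_*>0$ such that, for every $\epsilon>0$, there are $\theta>0$ and a cocompact $K\subseteq\PP$ with the following property. Let $X,Y\in\Tg$ and $D,R\geq0$. The number of $\gamma\in\mcg$ for which some geodesic segment from $B_{r_*}(X)$ to $B_{r_*}(\gamma Y)$, of length $\ell\leq R$, spends time at most $\theta\ell+D$ in $K$ is
\[
O_{g,\epsilon,D}\big(G(X)G(Y)e^{(h-1+\epsilon)R}\big).
\]
\end{theorem}

This is \cite[Theorem 1.7]{EMR19} with $j=1$, together with \cite[Lemma 3.9]{EMR19}. That theorem gives the bound $G(X)G(Y)e^{(h-\theta'+\delta)R}$ for segments in $\PP$ spending a fraction $\theta'$ of their time in a thin part depending on $\delta>0$. Use $\theta'=1-2\theta$ when $\ell\geq D/\theta$, and $\theta'=0$ for the shorter segments. A segment outside $\PP$ can be perturbed to one in $\PP$ that misses $K$.

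The theorem remains true if $K$ is enlarged. By \cite[Theorem 1.1]{Ath06} and Fubini's theorem we may therefore assume that, for every $X$, $\nu_X$-almost every ray from $X$ meets $K$ at arbitrarily large times.

\subsection*{Mixing.} Let $W$ denote differentiation along $\mathrm{SO}(2)$ orbits.

\begin{lemma}\label{l:mix}
Let $T\geq1$. If $v_1,v_2\in L^2(\qum)$ have mean zero, $\|v_j\|_2\leq1$, and $\|Wv_j\|_2\leq T$, then for $t\geq0$
\[
|\langle v_1,v_2\circ a_t\rangle|\preceq\min\{1,\,T(1+t)e^{-\beta t}\}.
\]
\end{lemma}

\begin{proof}
Let $v_{j,n}$ be the components of $v_j$ under $\mathrm{SO}(2)$. Splitting the sum at $|n|=T$ and applying Cauchy--Schwarz gives $\sum_n\|v_{j,n}\|_2\preceq T^{1/2}$. It thus suffices to bound by $O((1+t)e^{-\beta t})$ the coefficients of $a_t$ between unit $\mathrm{SO}(2)$-eigenvectors, in each nontrivial irreducible representation that occurs. Put
\[
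\Xi_u(t):=\frac1{2\pi}\int_0^{2\pi}|a_t(\cos s,\sin s)|^{u-1}\,ds .
\]
For $0\leq u<1$,
\begin{equation}\label{e:xi}
e^{-(1-u)t}\leq\Xi_u(t)\leq e^{ut}\,\Xi_0(t)\preceq(1+t)e^{-(1-u)t}.
\end{equation}
In a tempered representation the coefficients are at most $\Xi_0(t)$ \cite{CHH88}. The complementary series that occur have parameter $0<u\leq1-\beta$. They act on even functions on $\RR^2\setminus\{0\}$ that are homogeneous of degree $u-1$, and the eigenvectors restrict to $e^{ins}$ on the circle. Every Fourier coefficient $p_{n'n}(\pm t)$ of $a_{\pm t}e^{ins}$ is at most $\Xi_u(t)$ in modulus. By unitarity, the normalized matrix coefficient has squared modulus $|p_{n'n}(t)p_{nn'}(-t)|\leq\Xi_u(t)^2$.
\end{proof}

\section{Tubes and connections}

\subsection*{Outline of this section.} We cover $K$ by flow tubes, describe the lines joining two tubes, and express sums over $\mcg$ as correlations. Throughout \S\S3--6 we fix $0<\epsilon<1/10$ and $\varphi_1,\varphi_2\in\mathcal W$. We take $K$ and $\theta$ as in \S2, with $K$ containing the supports of the compactly supported parts of $\varphi_1$ and $\varphi_2$. Implicit constants may depend on these data but never on $X$, $Y$, or $R$.

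\subsection*{Tubes.} At a point of $K$, choose a Hodge orthonormal basis $e_0=\Re\omega,e_1,\dots,e_{h-1}$ of $H$. Use it for real parts, and use the basis $\star e_j$ for imaginary parts. This gives period coordinates $(\bx,\by)\in\RR^h\times\RR^h$ and homogeneous charts $\xi_U,\eta_U$ of the space of measured foliations, where $U$ labels the choices made. Both charts carry Lebesgue measure to $\nu$, and
\[
i(\xi_U(\bx),\eta_U(\by))=\bx\cdot\by .
\]
If $\bx$ is a positive multiple of $(1,x)$, we call $x\in\RR^{h-1}$ its \emph{affine coordinate}. We abbreviate $\xi_U((1,x))$ to $\xi_U(x)$, and likewise for $\eta_U$. For small $r>0$, uniformly on $K$, the charts are defined whenever the affine coordinates have norm at most $100r$.

The \emph{tube} $U(\rho)$ is the set of lines with endpoints $[\xi_U(x)]$ and $[\eta_U(y)]$, where $|x|,|y|\leq\rho$. Each such line has an \emph{$\Re$-point}, where $\Re q=\xi_U(x)$, and an \emph{$\Im$-point}, where $\Im q=\eta_U(y)$. Fix $r<10^{-4}$ so small that, at all these points, the Hodge norm is within a factor $1.1$ of the Euclidean norm and the Teichm\"uller distance to the center is at most $1/10$.

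By compactness there is a family $\mathcal U$, made of the $\mcg$-translates of finitely many tubes, such that every $q\in K$ lies on a line of some $U(r)$, within time $1/10$ of its $\Re$-point and its $\Im$-point.

\begin{lemma}\label{l:trans}
Let $U,V$ be tubes centered in $K$, and let a line belong to $U(50r)$ and $V(50r)$. Let $q$ be its $\Re$-point in $U$, with periods $(\bx_0,\by_0)$, and let $a_\ell q$ be its $\Im$-point in $V$, with periods $(\bx_0',\by_0')$. There is a matrix $L$ with $L\bx_0'=e^\ell\bx_0$, $L^T\by_0=e^\ell\by_0'$, and $\|L\|\preceq e^{|\ell|}$ such that
\[
\xi_V(\bx')=\xi_U(L\bx'),\qquad\eta_U(\by)=\eta_V(L^T\by)
\]
along all paths starting at $\bx_0'$, respectively $\by_0$, on which both sides are defined. If $\ell\geq0$, then $e^{-\ell}L=\bx_0\by_0'^{\,T}+O(m(q,\ell))$.
\end{lemma}

\begin{proof}
Let $L$ be parallel transport of $H$ along the line, from the basis used for real parts in $V$ to that of $U$. It preserves the cup product, so the corresponding matrix for imaginary parts is $(L^T)^{-1}$. The norm bound is \eqref{e:hodge}.

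Apply $a_{-\ell}$ to a path of differentials with periods $(\bx'(s),\by_0')$ in $V$. The result is a path in the principal stratum starting at $q$, with periods $(e^{-\ell}L\bx'(s),\by_0)$. Period coordinates are local homeomorphisms, so this path is the one with the same periods in the chart $U$, for as long as the latter is defined. This gives the first identity, and the second is symmetric. Finally, any vector is $(\bx'\cdot\by_0')\bx_0'+\bv$ with $\bv\cdot\by_0'=0$. Such a $\bv$ is strongly unstable, so $|e^{-\ell}L\bv|\preceq m(q,\ell)|\bv|$.
\end{proof}

\subsection*{Connections.} Fix $U,V\in\mathcal U$. A \emph{connecting line} for $\gamma\in\mcg$ is a line in $U(50r)\cap\gamma V(50r)$ for which the time $\ell$ from its $\Re$-point in $U$ to its $\Im$-point in $\gamma V$ is nonnegative. Write $(x,y)$ and $(x',y')$ for its coordinates in $U$ and $\gamma V$. The pair $(x',y)$ determines the line. The time $\ell$ is within $1$ of the distance $\ell_\gamma$ between the centers of $U$ and $\gamma V$. As the area is $1$,
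\begin{equation}\label{e:int}
i(\gamma\xi_V(x'),\eta_U(y))=e^\ell(1+x\cdot y)(1+x'\cdot y').
\end{equation}

Put $c:=\theta\min_K(1-E)>0$ and fix a large $\ell_0$. Call $\gamma$ \emph{good} if it has a connecting line with $\ell\geq\ell_0$ and $m(q,\ell)\leq e^{-c\ell}$. Call it \emph{bad} if it has a connecting line but is not good. By \eqref{e:m} and Theorem \ref{t:emr}, applied to finitely many balls of radius $r_*$,
\begin{equation}\label{e:bad}
\#\{\gamma\text{ bad}:\ell_\gamma\leq R\}\preceq e^{(h-1+\epsilon)R}.
\end{equation}

Let $\gamma$ be good. If $\ell_0$ is large enough, Lemma \ref{l:trans} shows that $L$ and $L^T$ map the cone of affine radius $60r$ into the charts, so both identities of the lemma hold on that cone. Write
\[
L=e^{t}\begin{pmatrix}1&z'^{\,T}\\ z&zz'^{\,T}+M\end{pmatrix},\qquad m_\gamma:=\|M\| .
\]
Then $t=\ell_\gamma+O(1)$ and $m_\gamma\preceq e^{-c\ell_\gamma}$. Every pair with $|x'|,|y|\leq60r$ defines a line through both tubes. Put
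\[
\alpha:=1+z'\cdot x',\qquad\alpha':=1+z\cdot y,\qquad w:=\frac{y\cdot Mx'}{\alpha\alpha'} .
\]
Matrix multiplication and \eqref{e:int} give
\begin{equation}\label{e:coord}
\begin{gathered}
x=z+\frac{Mx'}{\alpha},\qquad y'=z'+\frac{M^Ty}{\alpha'},\qquad\ell=t-\log(1+w),\\
1+x\cdot y=\alpha'(1+w),\qquad1+x'\cdot y'=\alpha(1+w).
\end{gathered}
\end{equation}
We take $\ell_0$ so large that $m_\gamma\leq r/100$ for all good $\gamma$.

\subsection*{Unfolding.} Let $\mathcal F$ be the set of Lipschitz functions $f$ supported in $[-2,2]$ with $|f|,|f'|\leq1$ and $f''\geq-1$ in the sense of distributions. For such $f$, the measure $f''$ has bounded total variation.

Let $F_1(x,y)$ and $F_2(x',y')$ be Lipschitz functions supported where both variables have norm at most $50r$. Let $\phi(x)$ and $\psi(y')$ be bounded by $1$ and $1$-Lipschitz on these supports. For $f\in\mathcal F$ and $R\geq10$ put
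\begin{equation}\label{e:I}
I_\gamma:=\iint F_1(x,y)\,F_2(x',y')\,f\big(\ell+\phi(x)+\psi(y')-R\big)\,dx'\,dy ,
\end{equation}
the integral being over the connecting lines of $\gamma$. Note that $I_\gamma$ is bounded in terms of $F_1$ and $F_2$, and vanishes unless $\ell_\gamma=R+O(1)$.

\begin{proposition}\label{p:unfold}
There is $c_0>0$, depending only on $g$, such that
\[
\sum_\gamma I_\gamma=c_0\int F_1e^{-h\phi}\int F_2e^{-h\psi}\int f(s-R)e^{hs}\,ds+O\big(\|F_1\|_{\mathrm{Lip}}\|F_2\|_{\mathrm{Lip}}\,R^2e^{(h-\beta)R}\big),
\]
where $\|\cdot\|_{\mathrm{Lip}}$ includes the supremum norm.
\end{proposition}

\begin{proof}
We may assume $\|F_j\|_{\mathrm{Lip}}=1$. Let $u$ be the time from the $\Re$-point in $U$, and $u'$ the time from the $\Im$-point in $V$. Since $\mu$ is induced by $\nu\times\nu$, we have $d\mu=(1+x\cdot y)^{-h}dx\,dy\,du$ on $U$, and similarly on $V$. On the connecting lines of $\gamma$ we also have $d\mu=i(\gamma\xi_V(x'),\eta_U(y))^{-h}dx'\,dy\,du$.

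Fix a smooth probability density $\zeta$ on $[-1,1]$ and define functions on $\qut$ by
\[
\tilde F_1:=F_1(1+x\cdot y)^he^{-h\phi}\zeta(u),\quad\tilde\phi:=\phi+u,\quad\tilde F_2:=F_2(1+x'\cdot y')^he^{-h\psi}\zeta(u'),\quad\tilde\psi:=\psi-u'.
\]
Put $f_1(s):=f(s)e^{hs}$. If $q'=\gamma^{-1}a_tq$, then $t=\ell-u+u'$. Hence, by \eqref{e:int},
\[
I_\gamma=e^{hR}\int_{|t-R|\leq6}\int\tilde F_1(q)\,\tilde F_2(q')\,f_1\big(t+\tilde\phi(q)+\tilde\psi(q')-R\big)\,d\mu(q)\,dt .
\]
Write $f_1(s)=\int\hat f_1(\tau)e^{i\tau s}d\tau$, where $|\hat f_1(\tau)|\preceq(1+|\tau|)^{-2}$. For fixed $t$ and $\tau$, the sum over $\gamma$ is a correlation on $\qum$ of the periodizations of $\tilde F_1e^{i\tau\tilde\phi}$ and $\tilde F_2e^{i\tau\tilde\psi}$. These functions are bounded and have Lipschitz constant $O(1+|\tau|)$. After undoing the Fourier transform, the product of their means contributes $c_0e^{hR}\int\tilde F_1\,d\mu\int\tilde F_2\,d\mu\int f_1$, which is the stated main term. By Lemma \ref{l:mix}, the rest is
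\[
\preceq e^{hR}\int\frac{\min\{1,(1+|\tau|)Re^{-\beta R}\}}{(1+|\tau|)^2}\,d\tau\preceq R^2e^{(h-\beta)R}.\qedhere
\]
\end{proof}

\section{The second moment of the cocycle}

\subsection*{Outline of this section.} We show that mixing forces the mean square of $m_\gamma$ to decay at the rate $\beta$. The constant $c$, over which we have no control, affects only the number of steps in an iteration.

\begin{proposition}\label{p:moment}
For $U,V\in\mathcal U$, let $\Sigma_\rho(R)$ be the sum of $m_\gamma^2$ over the good $\gamma$ with $\ell_\gamma\leq R$ and $|z|,|z'|\leq\rho$. Then
\[
\Sigma_{30r}(R)\preceq e^{(h-\beta+2\epsilon)R}.
\]
\end{proposition}

\begin{proof}
Put $e(\rho):=\limsup_{R\to\infty}R^{-1}\log(1+\Sigma_\rho(R))$. By \cite{ABEM12}, $e(\rho)\leq h$. We claim that
\begin{equation}\label{e:boot}
e(\rho)\leq\max\{h-\beta+\epsilon,\ e(\rho')-c\}\qquad\text{whenever }30r\leq\rho<\rho'\leq40r.
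\end{equation}
Applying this to a chain of more than $1/c$ radii gives $e(30r)\leq h-\beta+\epsilon$. Since there are finitely many pairs $(U,V)$ up to translation, the proposition follows.

\emph{Test functions.} Let $\chi\geq0$ be smooth on $\RR^{h-1}$, equal to $1$ on the ball of radius $\rho$, and supported in the ball of radius $(\rho+\rho')/2$. Let $\vartheta$ be a smooth probability density supported in a ball of small radius $r_1\leq r$ about $0$. Let $\sigma:=\Delta\vartheta$ be its Euclidean Laplacian, so that $\sigma$ integrates to zero against affine functions. Take $\phi=\psi=0$ and
\[
F_1:=\chi(x)\sigma(y)(1+x\cdot y),\qquad F_2:=\chi(y')\sigma(x')(1+x'\cdot y').
\]
Then $\int F_1=0$. Let $b\geq0$ be smooth, supported in $[-2,1]$, and at least $1$ on $[-1,0]$. The function
\[
f_0(s):=\int_s^\infty(e^{s-u}-e^{2(s-u)})\,b(u)\,du
\]
vanishes for $s\geq1$, is bounded together with its derivatives, and satisfies $f_0''-3f_0'+2f_0=b$. Let $f(s)$ be $f_0(s-R)$ times a fixed smooth cutoff which is $0$ for $s\leq12$ and $1$ for $s\geq13$. Define $I_\gamma$ by \eqref{e:I} with $f(\ell)$ as the last factor. The function $f$ is a sum of bounded multiples of translates of elements of $\mathcal F$, centered at integers between $10$ and $R+2$. Hence Proposition \ref{p:unfold} gives
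\begin{equation}\label{e:zero}
\sum_\gamma I_\gamma=O\big(R^2e^{(h-\beta)R}\big).
\end{equation}

\emph{Expansion.} Let $\gamma$ be good. We discard a finite set of $\gamma$, independent of $R$, which contributes $O(1)$. Then $t\geq14$, and $I_\gamma=0$ unless $|z|,|z'|\leq\rho'$ and $t\leq R+2$. In that case \eqref{e:coord} gives
\[
I_\gamma=\iint\sigma(y)\sigma(x')\,\alpha\alpha'\,\chi(z+p)\,\chi(z'+p')\,k(w)\,dx'\,dy,
\]
where $p:=Mx'/\alpha$, $p':=M^Ty/\alpha'$, and $k(w):=(1+w)^2f(t-\log(1+w))$. Expand $\chi(z+p)\chi(z'+p')k(w)$ to second order in $(p,p',w)$. The remainder is $O(m_\gamma^3)$. Multiplied by $\alpha\alpha'$, the monomials that occur are as follows, with products of vectors read coordinatewise:
\[
\begin{array}{lll}
1\mapsto\alpha\alpha', & p\mapsto\alpha'Mx', & p'\mapsto\alpha M^Ty,\\[2pt]
w\mapsto y\cdot Mx', & pp'\mapsto(Mx')(M^Ty), & w^2\mapsto(y\cdot Mx')^2/(\alpha\alpha'),\\[2pt]
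pp\mapsto\alpha'(Mx')(Mx')/\alpha, & pw\mapsto(Mx')(y\cdot Mx')/\alpha, &\\[2pt]
p'p'\mapsto\alpha(M^Ty)(M^Ty)/\alpha', & p'w\mapsto(M^Ty)(y\cdot Mx')/\alpha'. &
\end{array}
\]
All of them except $w^2$ are affine in $y$ or affine in $x'$, so they integrate to zero. Moreover $k''(0)=(f''-3f'+2f)(t)=b(t-R)$. Therefore
\[
I_\gamma=\tfrac12\chi(z)\chi(z')\,b(t-R)\,Q_\gamma+O(m_\gamma^3),\qquad Q_\gamma:=\iint\vartheta(y)\vartheta(x')\,\Delta_y\Delta_{x'}\frac{(y\cdot Mx')^2}{\alpha\alpha'}\,dx'\,dy .
\]
On the support of the integrand, the double Laplacian equals $4\operatorname{tr}(M^TM)+O(r_1m_\gamma^2)$. So $Q_\gamma\geq m_\gamma^2$ if $r_1$ is small enough.

\emph{Conclusion.} The leading terms are nonnegative. By \eqref{e:zero} and \eqref{e:bad},
\[
\sum_{\substack{|z|,|z'|\leq\rho\\R-1\leq t\leq R}}m_\gamma^2\ \preceq\ R^2e^{(h-\beta)R}+e^{(h-1+\epsilon)R}+\sum_{\substack{|z|,|z'|\leq\rho'\\t\leq R+2}}m_\gamma^3 ,
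\]
where both sums run over good $\gamma$. Since $\beta\leq1$ and $m_\gamma^3\preceq e^{-c\ell_\gamma}m_\gamma^2$, this proves \eqref{e:boot}.
\end{proof}

\section{Counting between two tubes}

\subsection*{Outline of this section.} We count the $\gamma$ for which the line from $X$ to $\gamma Y$ passes through $U$ and $\gamma V$. We first show that a flowed sphere crosses a tube as a graph of bounded slope, however close it started to the multiple zero locus.

\subsection*{Spheres as graphs.} Call $U\in\mathcal U$ \emph{visible from $X$} if some ray from $X$ lies on a line of $U(r)$ and reaches its $\Re$-point at a time $\geq1$.

\begin{lemma}\label{l:graph}
Let $U$ be visible from $X$. For $|x|\leq4r$, the ray from $X$ to $[\xi_U(x)]$ lies on a line of $U$ with coordinates $(x,y_X(x))$, where $y_X$ is smooth and $2$-Lipschitz and $|y_X|\leq11r$. The ray reaches the $\Re$-point at time $n(x):=\log|\xi_U(x)|_X$. The gradient of $\bx\mapsto|\xi_U(\bx)|_X$ at $(1,x)$ is $e^{n(x)}\by_X(x)$, where
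\[
\by_X(x):=\frac{(1,y_X(x))}{1+x\cdot y_X(x)} .
\]
\end{lemma}

\begin{proof}
Suppose the ray of $q\in S(X)$ lies on a line of $U(12r)$ and reaches its $\Re$-point at time $n\geq0$. Then $q\in\PP$, and $n=\log|\xi_U(x)|_X$. The tangent space of $a_nQ(X)$ at $a_nq$ consists of the vectors $(e^nv,e^{-n}\star_qv)$. By \eqref{e:hodge},
\[
\|e^{-n}\star_qv\|_{a_nq}\leq\|\star_qv\|_q=\|v\|_q\leq\|e^nv\|_{a_nq}.
\]
So $a_nQ(X)$ is locally a smooth graph over $\bx$, of Euclidean slope at most $1.21$. Hence $y_X$ is defined and smooth near $x$, with derivative at most $2$, and $|\xi_U(\cdot)|_X$ is smooth there. Also $|\xi_U(\bx)|_X\geq i(\xi_U(\bx),\Im q)=e^n\bx\cdot\by_X(x)$, with equality at $(1,x)$. This gives the gradient.

Now start at the ray given by visibility and move $x$ along a segment, of length at most $5r$. While the hypothesis above holds, we have $|y_X|\leq r+10r$, and $n$ changes by less than $1/2$. The backward endpoint of the line depends continuously on $x$, so the hypothesis holds along the whole segment.
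\end{proof}

Put $T_U:=n(0)$. Then $|n-T_U|\leq1/2$, and $e^{-T_U}|\xi_U(\cdot)|_X$ has bounded first and second derivatives. Reversing time, we define what it means for $V$ to be \emph{backward visible from $Y$}, and we obtain $x_Y(y')$, $\bx_Y(y')$, $n'(y'):=\log|\eta_V(y')|_Y$, and $T_V:=n'(0)$.

\subsection*{The local count.} Put $\xi_\gamma:=[\Re q_\gamma]$ and $\eta_\gamma:=\gamma^{-1}[\Im q_\gamma]$. We regard functions of $x$ or $y'$ as functions on $\pmf$ through $\xi_U$ or $\eta_V$, extended by zero.

\begin{proposition}\label{p:local}
Let $U$ be visible from $X$ and $V$ backward visible from $Y$. Let $\chi_1(x),\chi_2(y')\geq0$ be $C^2$ and supported in the ball of radius $2r$. Let $f\in\mathcal F$, and suppose $R':=R-T_U-T_V\geq10$. Then
\begin{multline*}
\sum_\gamma\chi_1(\xi_\gamma)\chi_2(\eta_\gamma)f(d_\gamma-R)=c_0h^2\,\nu_X(\chi_1)\,\nu_Y(\chi_2)\int f(s-R)e^{hs}\,ds\\+O\big(\|\chi_1\|_{C^2}\|\chi_2\|_{C^2}\,e^{(h-\beta+2\epsilon)R'}\big).
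\end{multline*}
\end{proposition}

\begin{proof}
Assume $\|\chi_j\|_{C^2}=1$, and denote the summand by $A_\gamma$.

\emph{Step 1: two thickenings.} Let $v,v'\in\RR^{h-1}$ be independent random vectors with a fixed even smooth density, supported in the ball of radius $r$. For $k\in\{1,2\}$, let $P_k(x,\cdot)$ be the density of the affine coordinate of $\by_X(x)+k(-x\cdot v,v)$. Let $P'(\cdot,y')$ be the density of the affine coordinate of $\bx_Y(y')+(-y'\cdot v',v')$. These densities are supported in the ball of radius $14r$. By Lemma \ref{l:graph} they are uniformly Lipschitz in both variables. Put
\[
I^k_\gamma:=\iint P_k(x,y)P'(x',y')\,\Theta\,dx'\,dy,\qquad\Theta:=\chi_1(x)\chi_2(y')f\big(\ell+n(x)+n'(y')-R\big).
\]
This is \eqref{e:I} with $\phi=n-T_U$, $\psi=n'-T_V$, and $R'$ in place of $R$. In the charts, $d\nu_X=h^{-1}e^{-hn}dx$ and $d\nu_Y=h^{-1}e^{-hn'}dy'$. So by Proposition \ref{p:unfold}, for both values of $k$, the sum $\sum_\gamma I^k_\gamma$ equals the stated main term up to $O(R'^2e^{(h-\beta)R'})$.

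\emph{Step 2: locating the geodesic.} If $A_\gamma\neq0$, then the line from $X$ to $\gamma Y$ is a connecting line with
\begin{equation}\label{e:fixed}
y=y_X(x),\qquad x'=x_Y(y'),
\end{equation}
and $d_\gamma=\ell+n(x)+n'(y')$. Thus $A_\gamma$ and $I^k_\gamma$ vanish unless $\gamma$ is good or bad and $\ell_\gamma=R'+O(1)$. By \eqref{e:bad}, the bad $\gamma$ contribute an acceptable error to all three sums. For good $\gamma$, all three terms vanish unless $|z|,|z'|\leq3r$.

Fix a good $\gamma$ with $|z|,|z'|\leq3r$, and write $m=m_\gamma$. By \eqref{e:coord}, the map $(x',y)\mapsto(x_Y(y'),y_X(x))$ is a contraction of $\{|x'|,|y|\leq11r\}$. So \eqref{e:fixed} has a unique solution, whose coordinates we mark with a subscript $0$. This line passes through $X$ and then $\gamma Y$. Hence $A_\gamma=\chi_1(x_0)\chi_2(y_0')f(d_\gamma-R)$.

\emph{Step 3: freezing the densities.} The quantities $x$, $y'$, and $\ell$ vary by $O(m)$, so $\Theta=A_\gamma+O(m)$. The difference $P_k(x,y)-P_k(x_0,y)$ is $O(m)$, and for fixed $x'$ its integral in $y$ is zero. The difference $P'(x',y')-P'(x',y_0')$ is $O(m)$, and for fixed $y$ its integral in $x'$ is zero. Expanding the product gives
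\[
I^k_\gamma=\iint P_k(x_0,y)P'(x',y_0')\,\Theta\,dx'\,dy+O(m^2).
\]

\emph{Step 4: expansion.} Put $\bx_0:=(1,x_0)$, $\by_0:=\by_X(x_0)$, $\bx_0':=\bx_Y(y_0')$, and $\by_0':=(1,y_0')$. Put $\bv:=(-x_0\cdot v,v)$ and $\bv':=(-y_0'\cdot v',v')$, so that $\bx_0\cdot\bv=\bv'\cdot\by_0'=0$. The last integral is the expected value of $\Theta$ on the line with endpoints
\[
\xi=\gamma\xi_V(\bx_0'+\bv'),\qquad\eta=\eta_U(\by_0+k\bv).
\]
Let $\hat L$ be the multiple of $L$ with $\hat L\bx_0'=\bx_0$. Then $\hat L^T\by_0=\by_0'$ and $\hat L=\bx_0\by_0'^{\,T}+O(m)$. So $\hat L\bv'$ and $\hat L^T\bv$ are $O(m)$, and they are orthogonal to $\by_0$ and $\bx_0'$ respectively. Up to factors independent of $v$ and $v'$,
\[
\xi=\xi_U(\bx_0+\hat L\bv'),\qquad\eta=\gamma\eta_V(\by_0'+k\hat L^T\bv),\qquad i(\xi,\eta)=1+kZ,
\]
where $Z:=\hat L\bv'\cdot\bv$ satisfies $Z=O(m)$ and $\mathbb EZ=0$. By the gradient formula of Lemma \ref{l:graph} and the orthogonality just noted, $|\xi|_X$ and $|\eta|_{\gamma Y}$ are constant up to a factor $1+O(m^2)$. On any connecting line, $e^{\ell+n+n'}=|\xi|_X|\eta|_{\gamma Y}/i(\xi,\eta)$. Therefore
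\[
\ell+n(x)+n'(y')=d_\gamma-kZ+O(m^2).
\]
Similarly, $\chi_1(x)\chi_2(y')$ is the sum of $\chi_1(x_0)\chi_2(y_0')$, a linear function of $(v,v')$ of size $O(m)$, and an error $O(m^2)$. The linear function has mean zero and $f$ is Lipschitz, so
\[
I^k_\gamma=\chi_1(x_0)\chi_2(y_0')\,\mathbb Ef(d_\gamma-R-kZ)+O(m^2).
\]

\emph{Step 5: convexity.} The function $f(s)+s^2/2$ is convex. Hence $f(s)\leq\mathbb Ef(s-Z)+\mathbb EZ^2/2$ and $2f(s-Z)-f(s-2Z)\leq f(s)+Z^2$. It follows that
\[
2I^1_\gamma-I^2_\gamma-O(m_\gamma^2)\leq A_\gamma\leq I^1_\gamma+O(m_\gamma^2).
\]
Sum over $\gamma$. By Step 1 both sides have the same main term, and Proposition \ref{p:moment} bounds the errors.
\end{proof}

\section{Lattice point counts in balls and bisectors}

\subsection*{Outline of this section.} We divide the rays from $X$ according to the first tube they enter, and add up the local counts. This proves Theorems \ref{t:smooth} and \ref{t:sharp}.

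\subsection*{A partition of unity.} Fix a smooth function $\varrho\colon\RR^{h-1}\to[0,1]$ equal to $1$ for $|x|\leq r$ and supported in $|x|\leq2r$. Through $\xi_U$ it defines a function $\varrho_U$ on $\pmf$. Order the tubes visible from $X$ by $T_U$, breaking ties arbitrarily, and put
\[
\chi_U:=\varrho_U\prod_{U'<U}(1-\varrho_{U'}).
\]
The products are finite, and $\sum_U\chi_U\leq1$.

\begin{lemma}\label{l:part}
The following hold, uniformly in $X$.
\begin{enumerate}
\item If the ray from $X$ to $\xi$ is in $K$ at a time $s\geq2$, then $\sum_{T_U\leq s+1}\chi_U(\xi)=1$. In particular $\sum_U\chi_U=1$ almost everywhere for $\nu_X$.
\item The number of $U$ with $\chi_U\not\equiv0$ and $T_U\leq T$ is $O(G(X)e^{(h-1+\epsilon)T})$.
\item $\nu_X(\chi_U)\preceq e^{-hT_U}$.
\item In the chart $\xi_U$, $\|\chi_U\cdot(\varphi_1\circ q_X)\|_{C^2}\preceq(1+T_U)^2$.
\end{enumerate}
\end{lemma}

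\begin{proof}
(1) By the choice of $\mathcal U$, some visible $U$ has $\varrho_U(\xi)=1$ and $T_U\leq s+1$. The sum telescopes to $1$.

(2) If $\chi_U(\xi)\neq0$, then by (1) the ray to $\xi$ avoids $K$ at times in $[2,T_U-1)$. It passes within $1/10$ of the center of $U$ at a time within $1/2$ of $T_U$. Apply Theorem \ref{t:emr} with $D=4$, letting $Y$ range over a fixed finite set.

(3) This follows from $d\nu_X=h^{-1}e^{-hn}dx$.

(4) Fix $\xi$ in the support of $\varrho_U$. If $U'<U$ and $\xi$ is in the support of $\varrho_{U'}$, then the ray to $\xi$ passes within $1/10$ of the center of $U'$ before time $T_U+1$. By proper discontinuity there are $O(1+T_U)$ such $U'$. For each of them, apply Lemma \ref{l:trans} to the pair $(U',U)$; here $\ell\geq-2$. Near $\xi$ the change of chart is a linear map $L$ with $\|L\|\preceq e^\ell$ and $|L\bx|\asymp e^\ell$. So in affine coordinates its first two derivatives are bounded, and the same is true of $\varrho_{U'}$ in the chart $\xi_U$.

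Near $\xi$, the function $\varphi_1\circ q_X$ is constant unless $q_X(\xi)\in K$. In the latter case, it has bounded derivatives in the chart of a tube centered at $q_X(\xi)$, by cocompactness. The same change of chart bounds its derivatives in the chart $\xi_U$. The product rule finishes the proof.
\end{proof}

In the same way, the tubes that are backward visible from $Y$ give functions $\chi'_V$ with the same properties.

\begin{proof}[Proof of Theorem \ref{t:smooth}]
Adding constants, we may assume $\varphi_1,\varphi_2\geq0$. Put $\mathcal G:=G(X)G(Y)$. We first show that, for $f\in\mathcal F$ and $R\geq0$,
\begin{equation}\label{e:window}
\sum_\gamma\varphi_1(q_\gamma)\varphi_2(a_{d_\gamma}q_\gamma)f(d_\gamma-R)=c_0h^2\Lambda_g^2\langle\varphi_1\rangle_X\langle\varphi_2\rangle_Y\int f(s-R)e^{hs}ds+O\big(\mathcal Ge^{(h-\beta+3\epsilon)R}\big).
\end{equation}
Let $\mathcal A$ be the set of pairs $(U,V)$ with $\chi_U\not\equiv0$, $\chi_V'\not\equiv0$, and $T_U+T_V\leq R-10$. Suppose $|d_\gamma-R|\leq2$ and the segment from $X$ to $\gamma Y$ spends time more than $20$ in $K$. Then it is in $K$ at times $s\geq2$ and $s'\leq d_\gamma-2$ with $s'-s\geq14$. Since $(s+1)+(d_\gamma-s'+1)\leq R-10$, Lemma \ref{l:part}(1) gives
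\[
\sum_{(U,V)\in\mathcal A}\chi_U(\xi_\gamma)\chi'_V(\eta_\gamma)=1.
\]
For the other $\gamma$ with $|d_\gamma-R|\leq2$, this sum lies in $[0,1]$, and by Theorem \ref{t:emr} there are $O(\mathcal Ge^{(h-1+\epsilon)R})$ of them. So we may insert the sum into the left side of \eqref{e:window}.

Apply Proposition \ref{p:local} to each pair in $\mathcal A$, with $\chi_1=\chi_U\cdot(\varphi_1\circ q_X)$ and the corresponding $\chi_2$. By Lemma \ref{l:part}(2), the number of pairs with $\chi_U\not\equiv0$, $\chi'_V\not\equiv0$, and $j\leq T_U+T_V<j+1$ is $O(\mathcal G(1+j)e^{(h-1+\epsilon)j})$. By Lemma \ref{l:part}(4) and $\beta\leq1$, the total error is
\[
\preceq\mathcal G(1+R)^5\sum_{0\leq j\leq R}e^{(h-1+\epsilon)j}e^{(h-\beta+2\epsilon)(R-j)}\preceq\mathcal Ge^{(h-\beta+3\epsilon)R}.
\]
By Lemma \ref{l:part}(1), the main terms of all pairs $(U,V)$ add up to the main term of \eqref{e:window}. By Lemma \ref{l:part}(3), the pairs outside $\mathcal A$ account for
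\[
\preceq\mathcal Ge^{hR}\sum_{j\geq\max\{0,R-11\}}(1+j)e^{-(1-\epsilon)j}\preceq\mathcal Ge^{(h-1+2\epsilon)R}
\]
of it. This proves \eqref{e:window}.

A smooth partition of unity writes $(R-s)_+$, for $s\geq0$, as a sum of terms $O(2+R-j)f_j(s-j)$ with $f_j\in\mathcal F$ and $0\leq j\leq R+1$. Summing \eqref{e:window} over $j$ gives \eqref{e:smooth}, with $3\epsilon$ in place of $\epsilon$ and $c_0\Lambda_g^2$ in place of $C_g/h$. The constant $c_0\Lambda_g^2$ depends only on $g$. Taking $\varphi_1=\varphi_2=1$ and comparing with $N_R\sim C_ge^{hR}$ shows that it equals $C_g/h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Write $N^*_R=\int_0^RN_s(X,Y)\,ds$. For $R\geq2$ and $0<\delta\leq1$, monotonicity gives
\[
\delta^{-1}(N^*_R-N^*_{R-\delta})\leq N_R(X,Y)\leq\delta^{-1}(N^*_{R+\delta}-N^*_R).
\]
By Theorem \ref{t:smooth}, both sides equal $C_ge^{hR}+O(\delta e^{hR}+\delta^{-1}G(X)G(Y)e^{(h-\beta+\epsilon)R})$. Take $\delta=e^{-\beta R/2}$. The range $R<2$ follows by monotonicity.
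\end{proof}

\section{Optimality of the exponent}

\subsection*{Outline of this section.} We prove Theorem \ref{t:converse}. Averaged over $X$ and $Y$, a bisector count is a correlation weighted by a Jacobian. We compute the Jacobian, and then recover the second moment of the cocycle by comparing two counts with the same main term.

\subsection*{Polar coordinates.} Let $\pi\colon\qut\to\Tg$ be the projection. Define $\Delta(q,t)$ by requiring that $(q,t)\mapsto\pi(a_tq)$ pull $\mathbf m$ back to $\Delta(q,t)\,ds_X\,dt$. For $q\in\PP$, let $m_1\geq\dots\geq m_{h-2}$ be $e^{-t}$ times the singular values of the identity map $(H_0,\|\cdot\|_{a_tq})\to(H_0,\|\cdot\|_q)$. Thus $m_1=m(q,t)$.

\begin{lemma}\label{l:jac}
Up to a constant factor depending only on $g$,
\[
\Delta(q,t)=\lambda(q)\lambda(a_tq)\,e^{ht}J(q,t),\qquad J(q,t):=(1-e^{-4t})\prod_{j=1}^{h-2}(1-m_j^2).
\]
Uniformly for $t\geq1$ and $q$ in a cocompact set,
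\begin{equation}\label{e:J}
0\leq1-J(q,t)\preceq m(q,t)^2\preceq J(a_{-1}q,t+1)-J(q,t).
\end{equation}
\end{lemma}

\begin{proof}
By the definition of $\lambda$ \cite[\S2.3]{ABEM12}, at $\pi(a_tq)$ the measure $\mathbf m$ is $\lambda(a_tq)$ times the projection of the Thurston measure on the unstable leaf through $a_tq$, parametrized by real parts. Also $\nu_X=\lambda\,ds_X$. So we must show that the Jacobian with respect to these Thurston measures is $e^{ht}J$.

The tangent vectors to $S(X)$ are the $(v,\star_qv)$ with $v\in H_0\oplus\RR\,\Im\omega$. The flow sends such a vector to $(e^tv,e^{-t}\star_qv)$. Modulo the vectors $(v',\star_{a_tq}v')$, which $\pi$ kills, this is
\[
(e^t(1-S)v,\,0),\qquad S:=e^{-2t}\star_{a_tq}^{-1}\star_q .
\]
The flow direction has real part $e^t\Re\omega$. Hence the Jacobian is $e^{ht}\det(1-S)$, with the determinant taken on $H_0\oplus\RR\,\Im\omega$. We have $S\,\Im\omega=e^{-4t}\Im\omega$. On $H_0$, the operator $S$ represents $e^{-2t}\|\cdot\|_q^2$ with respect to $\|\cdot\|_{a_tq}^2$, so its eigenvalues are the $m_j^2$. This proves the formula.

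The first two inequalities in \eqref{e:J} follow, since $e^{-t}\leq m(q,t)<1$. By \eqref{e:m}, both $m(q,t)$ and $m(a_{-1}q,1)$ are at most $1-c'$, for a uniform $c'>0$. In particular $J(q,t)\succeq1$. Passing from $(q,t)$ to $(a_{-1}q,t+1)$ multiplies each $m_j$ by at most $m(a_{-1}q,1)$. So it multiplies $J$ by at least
\[
\frac{1-(1-c')^2m_1^2}{1-m_1^2}\geq1+c'm_1^2.\qedhere
\]
\end{proof}

\subsection*{Orbits without contraction.} Let $\widehat\mu$ be the Masur--Veech measure on $\qum$.

\begin{lemma}\label{l:cyl}
There are a compact $K'\subseteq\PP/\mcg$ and $c''>0$ such that, for all large $t$,
\[
\widehat\mu\{q\in K':a_tq\in K',\ m(q,t)\geq c''\}\succeq e^{-t}.
\]
\end{lemma}

\begin{proof}
We use a standard surgery; see \cite{MZ08}. Let $p$ be a differential of genus $g-1$ with $4g-6$ simple zeros and two simple poles. Its stratum has dimension $h-2$. Let $v\in\RR^2$ be short compared with the saddle connections of $p$, and let $w\in\RR^2$ satisfy $v\wedge w>0$. Slit $p$ along a segment of holonomy $\pm v/2$ from each pole. Each slit opens to a boundary loop of holonomy $\pm v$. Join the two loops by the cylinder spanned by $v$ and $w$, with $w$ connecting the ends of the slits. The result $q(p,v,w)$ lies in the principal stratum in genus $g$ and depends on $w$ only modulo $v$. The construction is a local linear isomorphism in period coordinates, and $a_tq(p,v,w)=q(a_tp,a_tv,a_tw)$.

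In the unit area stratum of $p$, choose a compact set $K_1$ carrying at least $3/4$ of the measure. Then $K_1\cap a_{-t}K_1$ carries at least half. Fix a small $\delta>0$. Take $p$ in the cone over $K_1\cap a_{-t}K_1$, with area $A_1\in[1,2]$. Take $v=(v_1,v_2)$ with $e^tv_1$ and $v_2$ in $[\delta,2\delta]$, and take $w$ modulo $v$ with $A_2:=v\wedge w\in[1,2]$. These parameters have volume $\asymp e^{-t}$. Both $(p,v,w)$ and $(a_tp,a_tv,a_tw)$ lie in a fixed compact set of parameters, on which the construction is boundedly finite-to-one. After normalizing the area we get a set of measure $\succeq e^{-t}$ on which $q$ and $a_tq$ lie in a fixed compact $K'$.

Consider the vector field that scales the real parts of the periods of $p$ at rate $A_2$, and those of $v$ and $w$ at rate $-A_1$. It is continuous, nowhere zero, and compatible with $w\mapsto w+v$. So its Hodge norm is $\asymp1$ at both $q$ and $a_tq$. It is real and preserves the area $A_1+A_2$, so it is strongly unstable. It is also invariant under $a_t$. Hence $m(q,t)\succeq1$.
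\end{proof}

\begin{proof}[Proof of Theorem \ref{t:converse}]
Fix a nonzero smooth $f\geq0$ with compact support. Since $f(s)=\int f''(u)(u-s)_+\,du$, the hypothesis gives \eqref{e:window} for this $f$ and all large $R$, with error $O(e^{(h-\kappa)R})$. Let $F_1,F_2$ be smooth with compact support in $\PP/\mcg$, and take $\varphi_j=F_j/\lambda$. Integrate in $X$ and $Y$ over moduli space against $\mathbf m$, unfold the sum over $\gamma$, and use Lemma \ref{l:jac}. With the notation
\[
[\Phi]_R:=\int f(t-R)e^{h(t-R)}\int F_1(q)F_2(a_tq)\,\Phi(q,t)\,d\widehat\mu(q)\,dt,
\]
we obtain
\begin{equation}\label{e:avg}
[J]_R=c_f\int F_1\,d\widehat\mu\int F_2\,d\widehat\mu+O(e^{-\kappa R}),
\end{equation}
where $c_f$ depends only on $f$ and $g$. Now use \eqref{e:avg} with $F_1\circ a_1$ and $R+1$ in place of $F_1$ and $R$. After a change of variables, it says that $[J(a_{-1}q,t+1)]_R$ has the same main term and the same error. Subtracting and using \eqref{e:J}, we get
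\begin{equation}\label{e:second}
[m^2]_R\preceq e^{-\kappa R}\qquad\text{whenever }F_1,F_2\geq0.
\end{equation}
Taking $F_1=F_2\geq1$ on $K'$, Lemma \ref{l:cyl} shows that $\kappa\leq1$. By \eqref{e:J} and \eqref{e:second}, applied to functions dominating $|F_1|$ and $|F_2|$, formula \eqref{e:avg} also holds with $[1]_R$ in place of $[J]_R$.

Suppose that $\beta<\kappa$, and choose $\beta<\beta'<\kappa\leq1$. Among $\mathrm{SO}(2)$-invariant $L^2$ functions of mean zero, the smooth ones with compact support in $\PP/\mcg$ are dense. So some real $F$ of this kind has a nonzero projection to the complementary series with parameters $u\geq1-\beta'$. The correlation $\langle F,F\circ a_t\rangle$ is the sum of a tempered part, which is $O((1+t)e^{-t})$, and an integral of the functions $\Xi_u(t)$ against a positive measure. By \eqref{e:xi} it is $\succeq e^{-\beta't}$ for large $t$. For $F_1=F_2=F$ we get $e^{-\beta'R}\preceq[1]_R\preceq e^{-\kappa R}$, a contradiction. Hence $\kappa\leq\beta$.
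\end{proof}

\end{document}
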